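\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb R}

\begin{document}
\title[The sharp Hardy inequality on mean convex domains]{An elementary proof of the sharp Hardy inequality on mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lewis, Li and Li that Hardy's inequality holds with the sharp constant on every weakly mean convex $C^2$ domain in $\R^{n+1}$, bounded or not. Taylor's formula for the boundary bounds the second differences of the distance function at every point, and Fatou's lemma turns this into their distributional estimate for its Laplacian. No information about the singular set is used. We also recover their remainder term of Brezis--Marcus type and the characterization of mean convexity by superharmonicity.
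\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain (an open connected set) in $\R^{n+1}$, $n\ge1$, with nonempty boundary, and put $\delta(x):=\operatorname{dist}(x,\R^{n+1}\setminus\Omega)$. For $1<p<\infty$, Hardy's inequality on $\Omega$ reads
\begin{equation}\label{hardy}
\int_\Omega|\nabla f|^p\,dx\ge c\int_\Omega\frac{|f|^p}{\delta^p}\,dx,\qquad f\in C_0^\infty(\Omega).
\end{equation}
On convex domains the largest admissible $c$ is $(\frac{p-1}p)^p$, see \cite{MMP,MS}, and for $p=2$ Brezis and Marcus \cite{BM} showed that a positive remainder can be added when the domain is also bounded. Barbatis, Filippas and Tertikas \cite{BFT} obtained the same constant under the assumption that $-\Delta\delta\ge0$ as a distribution. Lewis, Li and Li \cite{LLL} derived this assumption from a condition on the boundary alone.

Throughout, $\partial\Omega$ is of class $C^2$. Its principal curvatures are $\kappa_1,\dots,\kappa_n$ and its mean curvature is $H=\sum_i\kappa_i$, with the sign for which the unit ball has $H=n$.

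\begin{defi}
The domain $\Omega$ is \emph{weakly mean convex} if $H\ge0$ on $\partial\Omega$.
\end{defi}

The purpose of this paper is to give a simpler proof of the following four results, which are Theorems 1.2, 1.3 (with its $L^p$ form, Theorem 4.3), 1.6 and 1.7 of \cite{LLL}. None of them requires a bound on the diameter, the inradius or the curvatures. The main one is the first.

\begin{theo}\label{main}
If $\Omega$ is weakly mean convex and $1<p<\infty$, then \eqref{hardy} holds with $c=(\frac{p-1}p)^p$. This is the best constant, and no nonzero $f\in W_0^{1,p}(\Omega)$ gives equality.
\end{theo}

To state the version with a remainder, let the \emph{good set} $G$ be the largest open subset of $\Omega$ on which $\delta$ is $C^2$, and call $\Omega\setminus G$ the \emph{singular set}. (In \cite{LLL} the same set is described through uniqueness of the nearest boundary point. We do not need that description.)

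\begin{theo}\label{improved}
Let $\Omega$ be weakly mean convex, $H_0:=\inf_{\partial\Omega}H$ and $1<p<\infty$. For all $f\in C_0^\infty(\Omega)$,
\begin{equation}\label{remainder}
\int_\Omega|\nabla f|^p\,dx\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|f|^p}{\delta^p}\,dx+\lambda\int_\Omega|f|^p\,dx,
\end{equation}
where
\[
\lambda=\Big(\frac{p-1}p\Big)^{p-1}\inf_G\frac{-\Delta\delta}{\delta^{p-1}}\ \ge\ \frac{p}{n^{p-1}}H_0^p.
\]
In particular, $\lambda=\inf_G\frac{-\Delta\delta}{2\delta}\ge\frac2nH_0^2$ when $p=2$.
\end{theo}

Behind both theorems is an estimate that holds whatever the sign of $H$. Almost every $x\in\Omega$ has a unique nearest point $N(x)\in\partial\Omega$, and inside $\Omega$ we write $H$ for $H\circ N$.

\begin{theo}\label{key}
We have $\delta H<n$ almost everywhere in $\Omega$, and
\begin{equation}\label{keyineq}
\int_\Omega\nabla\delta\cdot\nabla\varphi\,dx\ge\int_\Omega\frac{nH}{n-\delta H}\,\varphi\,dx
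\qquad\text{for all }\varphi\in C_0^\infty(\Omega),\ \varphi\ge0.
\end{equation}
\end{theo}

\begin{theo}\label{equivalence}
The following are equivalent: {\rm(a)} $\Omega$ is weakly mean convex; {\rm(b)} $-\Delta\delta\ge0$ in $\Omega$ in the distribution sense; {\rm(c)} $-\Delta\delta\ge0$ in $G$.
\end{theo}

The difficulty is that $\delta$ is not smooth. Earlier arguments deal with this in three ways.

The first is to cut the singular set out. In \cite{LLL}, the Hessian of $\delta$ is computed on $G$, its trace is estimated by Newton's inequality, and $G$ is exhausted by subdomains on whose boundaries the flux of $\nabla\delta$ has the right sign. This draws on the work of Itoh--Tanaka \cite{IT} and Li--Nirenberg \cite{LN} on the cut locus, and on the fact that the singular set has measure zero. For the related approach through normal coordinates, see \cite{CLZ}.

The second is that of Psaradakis \cite[Theorem 3.4]{P}, who proves $-\Delta\delta\ge H_0$ under a uniform interior sphere condition. By semiconcavity, $-\Delta\delta$ is a Radon measure with nonnegative singular part. Its absolutely continuous part is found from the Hessian formula on $G$ and, again, the theorem that the singular set has measure zero (see \cite{CM}). He traces the equivalence of (a) and (b) to Gromov \cite{Gr}; see also \cite{GP}.

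The third uses upper barriers in the sense of Calabi \cite{Ca}. An inequality in the barrier sense holds in the viscosity sense, and then in the distribution sense by a theorem of Ishii \cite{I}; see \cite[Appendix A]{MMU}.

Our proof works with second differences in place of second derivatives. At every point of $\Omega$, singular or not, we bound $\delta$ from above by the distance to an explicit moving point of $\partial\Omega$. One free parameter in this bound produces the quantity $nH/(n-\delta H)$ directly. Fatou's lemma then gives \eqref{keyineq}. As a result, the proofs of Theorems \ref{main} and \ref{key}, and of \eqref{remainder} with the constant $pH_0^p/n^{p-1}$, need no cut locus, Hessian formula, Newton inequality, decomposition of measures or viscosity theory. The only regularity theorem they use is Rademacher's: a Lipschitz function is differentiable almost everywhere.

Several ingredients are borrowed. The idea of touching a distance function from above is Calabi's, and comparison by translating a hypersurface is familiar from minimal surface theory (see e.g.\ \cite{CC}). Lemma \ref{barrier}(i) is the usual semiconcavity estimate, as in \cite[Lemma 3.3]{P}, and generalized Laplacians defined by second differences are classical in potential theory. Lemma \ref{segment} is the computation of \cite[Section 14.6]{GT}, and Section \ref{proofs} follows standard lines, cf.\ \cite{BFT,MMP} and \cite[Section 4]{LLL}. What we contribute is the short route to \eqref{keyineq} through Lemma \ref{barrier}(ii) and Proposition \ref{fatou}. All the steps, borrowed or not, are proved below.

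Section \ref{geometry} contains the pointwise estimate. In Section \ref{distribution} we integrate it and prove Theorems \ref{key} and \ref{equivalence}. Theorems \ref{main} and \ref{improved} are proved in Section \ref{proofs}. Subsection \ref{goodset} serves only for the statements that mention $G$, and can be skipped by a reader interested in Theorem \ref{main}.

\section{The distance function and boundary geometry}\label{geometry}

The function $\delta$ is $1$-Lipschitz on $\R^{n+1}$, hence differentiable almost everywhere. If it is differentiable at $x\in\Omega$ and $y\in\partial\Omega$ is a nearest point to $x$, then $|\cdot-y|-\delta\ge0$ vanishes at $x$, so
\begin{equation}\label{gradient}
\nabla\delta(x)=\frac{x-y}{\delta(x)}.
\end{equation}
Thus, almost everywhere in $\Omega$, we have $|\nabla\delta|=1$ and the nearest point is unique. It is given by the measurable map $N(x)=x-\delta(x)\nabla\delta(x)$.

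At each $y\in\partial\Omega$ there are orthonormal coordinates $\xi=(\xi',\xi_{n+1})$ with origin $y$ in which, near $y$,
\begin{equation}\label{graph}
\Omega=\{\xi_{n+1}>g(\xi')\},\qquad g\in C^2,\quad g(0)=0,\quad\nabla g(0)=0.
\end{equation}
The $\kappa_i(y)$ are the eigenvalues of $D^2g(0)$, so $H(y)=\Delta g(0)$. If $y$ is a nearest point to $x\in\Omega$, then $x-y$ points along the inner normal, so $x=(0,\delta(x))$ in these coordinates.

Fix once and for all an orthonormal basis $e_1,\dots,e_{n+1}$ of $\R^{n+1}$, and set
\[
\Delta_hu(x):=\sum_{i=1}^{n+1}\frac{u(x+he_i)+u(x-he_i)-2u(x)}{h^2},\qquad h=1,\tfrac12,\tfrac13,\dots.
\]
If $u$ is $C^2$ near $x$, then $\Delta_hu(x)\to\Delta u(x)$ as $h\to0$. Our substitute for $-\Delta\delta$ is the Borel function
\[
L(x):=\liminf_{h\to0}\big(-\Delta_h\delta(x)\big),
\]
which is defined at every point of $\Omega$ and may take the value $+\infty$.

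\begin{lemm}\label{barrier}
Let $x\in\Omega$, let $y\in\partial\Omega$ be any nearest point to $x$, and write $d=\delta(x)$, $H=H(y)$. Then
\begin{enumerate}
\item[(i)] $-\Delta_h\delta(x)\ge-(n+1)/d$ for every $h$;
\item[(ii)] $L(x)\ge\dfrac{nH}{n-dH}$ if $dH<n$, and $L(x)=+\infty$ otherwise.
\end{enumerate}
In particular, $L\ge0$ on a weakly mean convex domain.
\end{lemm}

\begin{proof}
(i) For every $v\in\R^{n+1}$,
\[
\delta(x+v)\le|x+v-y|\le\frac{d^2+|x+v-y|^2}{2d}=d+\frac{(x-y)\cdot v}{d}+\frac{|v|^2}{2d}.
\]
Sum over $v=\pm he_i$.

(ii) Use the coordinates \eqref{graph} and fix $a\in\R$. For small $v=(v',v_{n+1})$, the point $(av',g(av'))$ lies on $\partial\Omega$. Hence $\delta(x+v)$ is at most the distance from $x+v$ to this point, which is
\[
b(v):=\sqrt{\big(d+v_{n+1}-g(av')\big)^2+(1-a)^2|v'|^2}.
\]
The function $b$ is $C^2$ near $0$, and
\[
b(v)=d+v_{n+1}-g(av')+\frac{(1-a)^2}{2d}|v'|^2+O(|v|^3).
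\]
Since $b(0)=\delta(x)$, we have $\Delta_h\delta(x)\le\Delta_hb(0)$ for small $h$. The Laplacian does not depend on the choice of orthonormal coordinates, so
\begin{equation}\label{family}
L(x)\ge-\Delta b(0)=a^2H-\frac nd(1-a)^2.
\end{equation}
If $dH<n$, take $a=n/(n-dH)$. If $dH\ge n$, the right side is at least $\frac nd(2a-1)$, and we let $a\to\infty$.
\end{proof}

\begin{rema}
For Theorem \ref{main} the value $a=1$ is enough. The argument then reduces to the inequality $\delta(x+v)\le\delta(x)+v_{n+1}-g(v')$, which gives $L(x)\ge H(y)$.
\end{rema}

\section{Superharmonicity in the distribution sense}\label{distribution}

\subsection{Proof of Theorem \ref{key}}

\begin{prop}\label{fatou}
For every Lipschitz function $\varphi\ge0$ with compact support in $\Omega$,
\[
\int_\Omega\nabla\delta\cdot\nabla\varphi\,dx\ge\int_\Omega L\varphi\,dx.
\]
\end{prop}

\begin{proof}
Extend $\varphi$ by zero. By translation invariance of Lebesgue measure,
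\[
\sum_{i=1}^{n+1}\int_{\R^{n+1}}\frac{\delta(x+he_i)-\delta(x)}h\,\frac{\varphi(x+he_i)-\varphi(x)}h\,dx
=\int_\Omega(-\Delta_h\delta)\,\varphi\,dx.
\]
As $h\to0$, the left side tends to $\int_\Omega\nabla\delta\cdot\nabla\varphi\,dx$ by dominated convergence. By Lemma \ref{barrier}(i), the integrand on the right is bounded below by the integrable function $-(n+1)\varphi/\delta$. Apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Proposition \ref{fatou} and the bound $L\ge-(n+1)/\delta$ show that $L$ is locally integrable in $\Omega$, hence finite almost everywhere. By Lemma \ref{barrier}(ii), at almost every point we therefore have $\delta H<n$ and
\[
-\frac n\delta\le\frac{nH}{n-\delta H}\le L.
\]
So the middle term is locally integrable, and \eqref{keyineq} follows from Proposition \ref{fatou}.
\end{proof}

\subsection{The good set and the proof of Theorem \ref{equivalence}}\label{goodset}

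On $G$ we have $L=-\Delta\delta$. The only other fact about $G$ that we need is that it contains the open segment from a point to any of its nearest points. Let $\eta$ denote the inner unit normal of $\partial\Omega$.

\begin{lemm}\label{segment}
Let $y$ be a nearest point to $x\in\Omega$, and let $z=y+t\eta(y)$ with $0<t<\delta(x)$. Then $\delta(z)=t$, $z\in G$, and
\begin{equation}\label{formula}
-\Delta\delta(z)=\sum_{i=1}^n\frac{\kappa_i(y)}{1-t\kappa_i(y)}.
\end{equation}
\end{lemm}

\begin{proof}
The open ball $B(x,\delta(x))$ lies in $\Omega$ and touches $\partial\Omega$ at $y$. Thus $\delta(x)\kappa_i\le1$, and so $1-t\kappa_i>0$. This ball contains $\overline B(z,t)\setminus\{y\}$, so $\delta(z)=t$ and $y$ is the only nearest point to $z$. By compactness, the nearest points to $\zeta$ tend to $y$ as $\zeta\to z$.

The map $\Phi(w,s)=w+s\eta(w)$ is $C^1$ on $\partial\Omega\times\R$. In principal directions its differential at $(y,t)$ is $\operatorname{diag}(1-t\kappa_1,\dots,1-t\kappa_n,1)$, so it has a local $C^1$ inverse. Every nearest point $w$ to $\zeta$ satisfies $\Phi(w,\delta(\zeta))=\zeta$. Hence $(N,\delta)=\Phi^{-1}$ near $z$. By \eqref{gradient}, $\nabla\delta=\eta\circ N$ there. This map is $C^1$, and its differential at $z$ has eigenvalues $-\kappa_i/(1-t\kappa_i)$ and $0$.
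\end{proof}

\begin{prop}\label{infimum}
For $p>1$,
\[
\inf_\Omega\frac L{\delta^{p-1}}=\inf_G\frac{-\Delta\delta}{\delta^{p-1}}.
\]
\end{prop}

\begin{proof}
Call the right side $m$. The left side is at most $m$, since $L=-\Delta\delta$ on $G$. For the reverse inequality, let $x\in\Omega$ and take $z$ and $t$ as in Lemma \ref{segment}. Since $\delta$ is $1$-Lipschitz and $|x-z|=\delta(x)-\delta(z)$,
\[
\delta(x+v)-\delta(x)\le\delta(z+v)-\delta(z)\qquad\text{for all }v.
\]
Hence $L(x)\ge L(z)=-\Delta\delta(z)\ge mt^{p-1}$. Let $t\to\delta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Theorem \ref{key} shows that (a) implies (b), and (b) implies (c) because $\delta\in C^2(G)$. Assume (c) and let $y\in\partial\Omega$. By \eqref{graph}, a small ball in $\Omega$ touches $\partial\Omega$ at $y$, so $y$ is a nearest point to its center. Letting $t\to0$ in \eqref{formula} gives $H(y)\ge0$.
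\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Put $q=\frac{p-1}p$. For a function $f$ on $\Omega$, let $Y=qf\,\nabla\delta/\delta$ and
\[
R_f:=|\nabla f|^p-|Y|^p-p|Y|^{p-2}Y\cdot(\nabla f-Y),
\]
where $|Y|^{p-2}Y=0$ if $Y=0$. Since $|\cdot|^p$ is strictly convex, $R_f\ge0$, with equality only where $\nabla f=Y$.

\begin{lemm}\label{identity}
For every $f\in C_0^\infty(\Omega)$,
\begin{equation}\label{master}
\int_\Omega|\nabla f|^p\,dx-q^p\int_\Omega\frac{|f|^p}{\delta^p}\,dx
\ge\int_\Omega R_f\,dx+q^{p-1}\int_\Omega\frac L{\delta^{p-1}}|f|^p\,dx.
\end{equation}
\end{lemm}

\begin{proof}
The function $\varphi=|f|^p/\delta^{p-1}$ is nonnegative and Lipschitz, with compact support in $\Omega$. Since $|\nabla\delta|=1$ almost everywhere,
\[
|Y|^p=q^p\frac{|f|^p}{\delta^p},\qquad p|Y|^{p-2}Y\cdot(\nabla f-Y)=q^{p-1}\nabla\delta\cdot\nabla\varphi.
\]
Integrate the definition of $R_f$ and apply Proposition \ref{fatou}.
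\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{barrier} we have $L\ge0$, so \eqref{master} gives \eqref{hardy} with $c=q^p$.

For the other two assertions, take the coordinates \eqref{graph} at some boundary point and put $u=\xi_{n+1}-g(\xi')$. In a small ball $B_r$ about that point,
\begin{equation}\label{diverge}
0<\delta\le u\ \text{ on }\Omega\cap B_r,\qquad
\int_{\Omega\cap B_r}u^{-\beta}\,dx<\infty\iff\beta<1.
\end{equation}
The second statement is seen by using $(\xi',u)$ as coordinates.

\emph{The constant is best possible.} Suppose \eqref{hardy} holds with some $c>0$. By Fatou's lemma it then holds on $W_0^{1,p}(\Omega)$. Choose $\chi\in C_0^\infty(B_r)$ equal to $1$ near the center, and let $q<\alpha<1$. By \eqref{diverge}, the norm $I_\alpha:=\|\chi u^{\alpha-1}\|_{L^p(\Omega)}$ is finite and tends to $\infty$ as $\alpha\to q$. The function $f=\chi u^\alpha$ belongs to $W_0^{1,p}(\Omega)$, being the limit as $\varepsilon\to0$ of the Lipschitz functions $\chi\,(u^\alpha-\varepsilon)_+$, which have compact support in $\Omega$. Therefore
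\[
c^{1/p}I_\alpha\le c^{1/p}\|f/\delta\|_{L^p}\le\|\nabla f\|_{L^p}\le\alpha I_\alpha\sup_{B_r}|\nabla u|+C,
\]
with $C$ independent of $\alpha$. Divide by $I_\alpha$, let $\alpha\to q$, and then let $r\to0$. Since $|\nabla u(0)|=1$, we obtain $c\le q^p$.

\emph{Equality is not attained.} Suppose $f\in W_0^{1,p}(\Omega)$ gives equality. Choose $f_k\in C_0^\infty(\Omega)$ with $f_k\to f$ and $\nabla f_k\to\nabla f$ in $L^p$ and almost everywhere. By \eqref{hardy} for $f_k-f$, also $f_k/\delta\to f/\delta$ in $L^p$. So the left side of \eqref{master} for $f_k$ tends to $0$, and Fatou's lemma gives $R_f=0$ almost everywhere. This means that $\nabla(f\delta^{-q})=0$. As $\Omega$ is connected, $f=A\delta^q$ for a constant $A$. Then $|A|^p/\delta=|f/\delta|^p$ is integrable, and \eqref{diverge} forces $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{improved}]
By \eqref{master}, inequality \eqref{remainder} holds with the constant $q^{p-1}\inf_\Omega L/\delta^{p-1}$, which equals $\lambda$ by Proposition \ref{infimum}. To bound this constant from below, let $x\in\Omega$, let $H$ be the mean curvature at a nearest point to $x$, and put $s=\delta(x)H/n$. If $0<s<1$, Lemma \ref{barrier}(ii) gives
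\[
q^{p-1}\frac{L(x)}{\delta(x)^{p-1}}\ge\frac{H^p}{n^{p-1}}\cdot\frac{q^{p-1}}{s^{p-1}(1-s)}\ge\frac p{n^{p-1}}H^p,
\]
because $s^{p-1}(1-s)$ attains its maximum $q^{p-1}/p$ at $s=q$. The resulting bound also holds if $s=0$, when $H=0$ and $L(x)\ge0$, and if $s\ge1$, when $L(x)=+\infty$. Finally, $H\ge H_0\ge0$.
\end{proof}

We end with two remarks on the hypotheses.

\begin{rema}
As observed in \cite{LLL}, using an example from \cite{MMP}, the condition $H\ge0$ cannot be relaxed to $H\ge-\varepsilon$. Indeed, $\Omega=\{|x|>\rho\}$ has $H=-n/\rho$. Take $\psi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $f_T(x)=\psi(x/T)-\psi(x/(2\rho))$ for $T>4\rho$. For $p=n+1$, scaling gives $\|\nabla f_T\|_{L^p}\le2\|\nabla\psi\|_{L^p}$. On the other hand $f_T=1$ for $4\rho\le|x|\le T$, so $\|f_T/\delta\|_{L^p}\to\infty$ as $T\to\infty$. Thus \eqref{hardy} fails for this $p$ and every $c>0$.
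\end{rema}

\begin{rema}
The proof of Lemma \ref{barrier} uses only that the graph of $g$ lies outside $\Omega$, and Proposition \ref{fatou} and Lemma \ref{identity} use no boundary regularity. Hence \eqref{hardy} holds with $c=q^p$ on any open set $\Omega\ne\R^{n+1}$ with the following property. Each $x\in\Omega$ has a nearest boundary point $y$ lying on a $C^2$ hypersurface that is disjoint from $\Omega$ and has nonnegative mean curvature at $y$, with $x-y$ as the inner normal direction. The same proof therefore covers convex domains with no smoothness, and finite intersections of weakly mean convex domains.
\end{rema}

\end{document}
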